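# Colouring vertices by sheets: a short proof of the decomposition of the Turaev–Viro TQFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petit stated that the Turaev–Viro TQFT of a spherical fusion category splits into blocks which come from a homotopy quantum field theory (HQFT) with target $B\Gamma$, where $\Gamma$ is the universal grading group. We give a short proof, for any grading by a finite group. We let a state choose, at each vertex, a sheet of the given covering space. The HQFT axioms then follow from the ungraded Pachner identities, and the decomposition follows by counting sheets.

The statement needs one correction: the blocks are the invariant subspaces of the HQFT state spaces under automorphisms of the covering. We prove that this correction is unavoidable. For quantum $\mathfrak{sl}_2$ at $r=4$, no HQFT satisfies the uncorrected formula.

## 1. Introduction

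Let $\mathcal C$ be a spherical fusion category of invertible dimension, with Turaev–Viro TQFT $\mathcal V$ [TV, BW, T1] and universal grading group $\Gamma$. Petit [P1, Theorems 4.6, 6.2, 6.4] asserts three things.

1. The state sum splits into invariants $\mathrm{HTV}(M,y)$ indexed by $y\in[M,B\Gamma]$.
2. The TQFT splits accordingly, on spaces and on maps: $\mathcal V(\Sigma)=\bigoplus_{x\in[\Sigma,B\Gamma]}\mathcal W(\Sigma,x)$.
3. These invariants and blocks come from an HQFT $\mathcal H$ with target $B\Gamma$.

In [P1], the third assertion takes the form $\mathcal H=\mathcal W$. **In that literal form it is false** (Section 4). The argument in [P1] glues free homotopy classes, and this operation is not well defined. We prove assertions 1 and 2 as stated, and assertion 3 in the form

$$\mathcal W(\Sigma,[f])\cong\mathcal H(\Sigma,f)^{A(f)},$$

where $A(f)$ is the automorphism group of the covering classified by $f$. We also give the corresponding formula for every cobordism. No hypothesis is added.

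### Previous results

Turaev and Virelizier [TVi] constructed a state sum HQFT from any spherical $G$-fusion category. They develop the state sum theory afresh in the graded setting. This takes graded dimension and bubble identities, $G$-labelled skeletons, and a proof of invariance under labelled moves. The relation to the ungraded theory is a case of their push-forward construction ([TVi, Appendix]; see also [SV, §9.8]). Schweigert and Woike [SW] developed the general orbifold construction, which sums over bundles and takes invariants. The corrected formula has exactly that shape, and I do not claim it as a new statement.

There are two recent constructions of such HQFTs. Costantino, Geer, Haïoun and Patureau-Mirand [CGHP] use graded skein modules, chromatic maps in each degree, and Juhász's presentation of the cobordism category. Feng and Liu [FL] use alterfolds, a condition equating the dimensions of the graded sectors, and a separate proof of gauge invariance. These papers and [TVi] also cover infinite groups, which do not arise in Petit's theorem and are not treated here.

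Summing over group elements at vertices is an idea from the study of symmetry-enriched phases [BBCJW]; see also [CW]. Bulmash and Barkeshli [BB] observe, for a four-dimensional model, that it reduces gauge invariance to a change of variables. Our sheets are a coordinate-free version of these vertex variables.

### What is new

The first contribution is the proof. A choice of sheets is an isomorphism between two coverings (Lemma 2). This one observation gives both the full HQFT and, through the counting identity (3), the decomposition.

The proof uses no graded identity, no calculus of labelled moves, no analysis of gauge orbits, and no computation in $\mathcal C$. Besides covering space theory, it uses only the facts needed to define $\mathcal V$ itself, and none of those mentions a grading. It applies to every grading by a finite group, faithful or not (compare [P2]).

The second contribution is the counterexample in Section 4, which to my knowledge has not been recorded.

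## 2. Setting and statement

The ground field $\Bbbk$ is algebraically closed of characteristic zero. Manifolds are compact, oriented and piecewise linear, and $I=[0,1]$. Let $\Lambda$ be the set of isomorphism classes of simple objects of $\mathcal C$, and let $\Delta=\sum_{X\in\Lambda}\dim(X)^2\neq0$. Fix square roots $\Delta^{1/2}$ and $\dim(X)^{1/2}=\dim(X^*)^{1/2}$.

### 2.1. The ordinary Turaev–Viro theory

A *colouring* of a simplicial complex assigns an element $c(uv)\in\Lambda$ to each oriented edge, with $c(vu)=c(uv)^*$. An oriented triangle $v_0v_1v_2$ then has the multiplicity space

$$\operatorname{Hom}\bigl(\mathbf 1,\;c(v_0v_1)\otimes c(v_1v_2)\otimes c(v_2v_0)\bigr),$$

which we allow to be zero. For a colouring $a$ of a triangulation $t$ of a closed surface, let $E(a)$ be the tensor product of the multiplicity spaces of its triangles. Put $E(t)=\bigoplus_aE(a)$.

Let $T$ triangulate a cobordism $M:\Sigma_0\to\Sigma_1$, with boundary triangulations $t_0,t_1$. Suppose $T$ has $n$ interior vertices and $m$ boundary vertices. A colouring $c$ of $T$ has the weight

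$$w(c)=\Delta^{-n-m/2}\prod_{e\not\subset\partial M}\dim c(e)\prod_{e\subset\partial M}(\dim c(e))^{1/2}\;\langle c\rangle\;:\;E(c|_{t_0})\to E(c|_{t_1}).$$

Here $\langle c\rangle$ is the contraction of the $6j$-tensors of the tetrahedra along the interior triangles. It vanishes if some multiplicity space is zero.

We use the following standard facts [TV, BW], [T1, Chapter VII]. For the first, see also [Pa, Ca].

**(F1) Pachner's theorem.** Every triangulation of $\partial M$ extends to $M$. Two extensions are related by ambient isotopies fixing $\partial M$ and by moves $1\leftrightarrow4$ and $2\leftrightarrow3$. Each move retriangulates the interior of a 3-ball $B$.

**(F2) Pachner identities.** Given such a move, fix a colouring $b$ of the edges not interior to $B$. Then $\sum_{c\text{ extends }b}w(c)$ is the same before and after the move.

**(F3) Locality.** Weights compose under gluing of coloured cobordisms, and are tensored under disjoint union. They are natural under orientation-preserving simplicial isomorphisms.

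When gluing, we use triangulations in which the boundary is a full subcomplex, so that the union is simplicial.

By these facts, $\mathrm{TV}(M)=\sum_cw(c):E(t_0)\to E(t_1)$ is independent of the interior triangulation and respects gluing. The cylinder $\Sigma\times I$, with ends triangulated by $t$ and $t'$, gives maps $p_{t',t}$ satisfying

$$p_{t'',t'}\,p_{t',t}=p_{t'',t}.$$

Call such a family *transitive*. In a transitive family each $p_{t,t}$ is idempotent, and the maps $p_{t',t}$ identify the images of these idempotents coherently. We call the resulting space the *image* of the family. By definition, $\mathcal V(\Sigma)$ is the image of $p$, and $\mathcal V(M)$ is the restriction of $\mathrm{TV}(M)$.

### 2.2. Coverings and HQFTs

Let $G$ be a finite group. A *$G$-cover* is a principal left $G$-bundle. Let $K$ be a finite complex. A map $f:K\to BG$ gives the $G$-cover $P_f=f^*EG$, and this identifies $[K,BG]$ with the set of isomorphism classes of $G$-covers of $K$. Write

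$$A(f)=\operatorname{Aut}(P_f).$$

This is a finite group. For connected $K$ it is isomorphic to the centralizer in $G$ of the image of $\pi_1K$.

By path lifting, a homotopy from $f$ to $f'$ induces an isomorphism $P_f\to P_{f'}$. This isomorphism is the identity wherever the homotopy is constant. Since $EG$ is contractible, every isomorphism arises from a homotopy.

Consider the category whose objects are closed surfaces with a map $f:\Sigma\to BG$. Its morphisms are cobordisms with a map $F:M\to BG$ extending the given boundary maps. They are taken up to homeomorphism and homotopy, both relative to the boundary. An *HQFT with target $BG$* is a symmetric monoidal functor $\mathcal H$ from this category to finite-dimensional vector spaces [T2]. Cylinders carrying self-homotopies of $f$ act on $\mathcal H(\Sigma,f)$, and this is the action of $A(f)$ meant below.

### 2.3. Petit's blocks

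Fix a *grading* $\deg:\Lambda\to G$. This means that $\deg Z=\deg X\deg Y$ whenever $Z$ is a summand of $X\otimes Y$. It follows that $\deg\mathbf 1=1$ and $\deg X^*=(\deg X)^{-1}$. Petit's case is the universal grading [GN], whose group $\Gamma$ is a quotient of the set $\Lambda$ and hence finite.

Call a colouring *flat* if the degrees multiply to $1$ around every triangle. A non-flat colouring has a zero multiplicity space, so it contributes nothing to $E(t)$ or to any state sum.

A flat colouring $c$ of $K$ defines a $G$-cover $P_c$. Its fibre over each vertex is $G$, and transport along $uv$ is $g\mapsto g\deg c(uv)$. Let $x_c\in[K,BG]$ be the class of $P_c$.

For $x\in[\Sigma,BG]$, and for $y\in[M,BG]$ with boundary restrictions $y_0,y_1$, put

$$E(t,x)=\bigoplus_{x_a=x}E(a),\qquad \mathrm{HTV}(M,y)=\sum_{x_c=y}w(c):E(t_0,y_0)\to E(t_1,y_1).$$

Identify $[\Sigma\times I,BG]$ with $[\Sigma,BG]$, and write $p^x_{t',t}=\mathrm{HTV}(\Sigma\times I,x)$.

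**Theorem 1.** *Let $\mathcal C$ be a spherical fusion category of invertible dimension, graded by a finite group $G$.*

**(a)** *The map $\mathrm{HTV}(M,y)$ is independent of the interior triangulation.*

**(b)** *Each family $p^x$ is transitive. Let $\mathcal W(\Sigma,x)$ be its image. Then $\mathrm{HTV}(M,y)$ restricts to a map $\mathcal W(M,y):\mathcal W(\Sigma_0,y_0)\to\mathcal W(\Sigma_1,y_1)$, and*

$$\mathcal V(\Sigma)=\bigoplus_{x\in[\Sigma,BG]}\mathcal W(\Sigma,x),\qquad \mathcal V(M)=\sum_{y\in[M,BG]}\mathcal W(M,y).$$

**(c)** *There is an HQFT $\mathcal H$ with target $BG$, together with canonical isomorphisms $\mathcal W(\Sigma,[f])\cong\mathcal H(\Sigma,f)^{A(f)}$. Thus*

$$\mathcal V(\Sigma)\cong\bigoplus_{[f]\in[\Sigma,BG]}\mathcal H(\Sigma,f)^{A(f)}.\tag{1}$$

*Under these isomorphisms, every cobordism $(M,F):(\Sigma_0,f_0)\to(\Sigma_1,f_1)$ satisfies*

$$\mathcal W(M,[F])=\frac{|A(f_0)|}{|A(F)|}\;e_{f_1}\circ\mathcal H(M,F)\big|_{\mathcal H(\Sigma_0,f_0)^{A(f_0)}},\tag{2}$$

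*where $e_f$ denotes averaging over $A(f)$. In particular, $\mathcal H(M,F)=|A(F)|\,\mathrm{HTV}(M,[F])$ for closed $M$.*

## 3. Proof of Theorem 1

### Step 1. Sheets

Let $P$ be a $G$-cover of a finite simplicial complex $K$, with transport maps $\tau_{uv}:P_u\to P_v$ along the edges. A *lift* of a colouring $c$ is a choice of a point $s(v)\in P_v$ for each vertex $v$, such that

$$\tau_{uv}\,s(u)=\deg c(uv)\cdot s(v)\qquad\text{for every oriented edge }uv.$$

A *state* is a pair $(c,s)$ consisting of a colouring and a lift of it.

**Lemma 2.**

1. *A colouring $c$ has a lift if and only if it is flat and $P_c\cong P$. In that case $\operatorname{Aut}(P)$ acts freely and transitively on its lifts.*
2. *If $K$ is a 3-ball and $c$ is flat, then every lift of $c|_{\partial K}$ extends uniquely to a lift of $c$.*

*Proof.* Transport around a triangle is trivial, so a colouring with a lift is flat. For flat $c$, the lift condition says that the maps $G\to P_v$, $g\mapsto g\,s(v)$, commute with transport. Lifts are therefore the same as isomorphisms $P_c\to P$. This proves the first claim.

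Over a ball, both $P_c$ and $P$ are trivial. An isomorphism between trivial $G$-covers of a connected space is given by a single element of $G$. Both $K$ and $\partial K$ are connected, so restriction of isomorphisms to $\partial K$ is bijective. ∎

### Step 2. The state sum

For a surface $(\Sigma,f)$ with triangulation $t$, take states with respect to $P_f$ and put

$$\widehat E(t,f)=\bigoplus_{\text{states }(a,s)}E(a).$$

For a cobordism $(M,F)$ with triangulation $T$, take states with respect to $P_F$ and put

$$Z(T,F)=\sum_{\text{states }(c,s)}w(c)\;:\;\widehat E(t_0,f_0)\to\widehat E(t_1,f_1).$$

The term of $(c,s)$ maps the summand indexed by $(c,s)|_{t_0}$ to the summand indexed by $(c,s)|_{t_1}$. The weights are the ordinary ones of §2.1.

**Lemma 3.** *The map $Z(T,F)$ depends only on the boundary triangulations and on the morphism represented by $(M,F)$. It respects gluing and disjoint union.*

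*Proof.* A homotopy of $F$ relative to $\partial M$ gives an isomorphism of covers which is the identity over $\partial M$. This matches up the states, preserving their colourings and boundary values. So $Z$ is unchanged.

By (F3), $Z(hT,F)=Z(T,F\circ h)$ for any homeomorphism $h$ of cobordisms. If $h$ is isotopic to the identity relative to $\partial M$, the right side equals $Z(T,F)$ by the previous paragraph.

Now consider a Pachner move in a ball $B$. Fix a state $(b,r)$ on the subcomplex $M\setminus\operatorname{int}B$, which contains $\partial M$ and $\partial B$. By Lemma 2(2), each flat colouring extending $b$ has exactly one lift extending $r$. Non-flat colourings have weight zero. The states extending $(b,r)$ therefore contribute

$$\sum_{c\text{ extends }b}w(c),$$

which is unchanged by (F2). Summing over $(b,r)$ and applying (F1) proves the first assertion.

A state on a glued cobordism is a pair of states that agree on the common surface. A state on a disjoint union is an arbitrary pair of states. The second assertion now follows from (F3). ∎

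We write $Z(M,F)$ from now on.

### Step 3. The HQFT

By Lemma 3, the maps

$$\pi_{t',t}=Z(\Sigma\times I,\,f\circ\mathrm{pr})$$

form a transitive family. Let $\mathcal H(\Sigma,f)$ be its image.

Attaching a collar does not change a morphism, so $\pi Z=Z=Z\pi$, with the appropriate boundary triangulations. Hence $Z(M,F)$ restricts to a map $\mathcal H(M,F)$ between these images, compatible with changes of boundary triangulation.

This assignment preserves identities by construction. It preserves composition and tensor products by Lemma 3, and sends the empty surface to $\Bbbk$. The symmetry of the cobordism category is a cylinder whose outgoing components are interchanged. Its state sum is $\pi$ followed by the flip of tensor factors, so $\mathcal H$ sends it to the flip. Thus $\mathcal H$ is an HQFT.

Write $\xi_s$ for a vector $\xi\in E(a)$ placed in the summand $(a,s)$ of $\widehat E(t,f)$. The group $A(f)$ acts by $\alpha\,\xi_s=\xi_{\alpha s}$. This action commutes with $\pi$, because $\alpha\times\mathrm{id}$ permutes the states of the cylinder without changing their colourings.

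Let $F$ be a self-homotopy of $f$ inducing $\alpha$. Path lifting gives an isomorphism $P_f\times I\to P_F$ which is the identity at the bottom and $\alpha$ at the top. So $Z(\Sigma\times I,F)=\alpha\pi$. On $\mathcal H(\Sigma,f)$, our action is therefore the HQFT action of §2.2.

### Step 4. Forgetting the sheets

Define

$$q:\widehat E(t,f)\to E(t,[f]),\qquad q(\xi_s)=\xi,$$

$$j:E(t,[f])\to\widehat E(t,f),\qquad j(\xi)=\frac1{|A(f)|}\sum_{s\text{ a lift of }a}\xi_s\quad(\xi\in E(a)).$$

By Lemma 2(1), $qj=\mathrm{id}$ and $jq=e_f$. So $j$ is an isomorphism onto $\widehat E(t,f)^{A(f)}$.

Let $(M,F)$ be a cobordism, and let $\xi\in E(a)\subset E(t_0,[f_0])$. From the definitions,

$$q\,Z(M,F)\,j\,\xi=\frac1{|A(f_0)|}\sum_{\substack{\text{states }(c,s)\\ c|_{t_0}=a}}w(c)\,\xi.$$

By Lemma 2(1), a colouring $c$ extending $a$ occurs in this sum $|A(F)|$ times if it is flat with $x_c=[F]$. Otherwise it does not occur. Hence

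$$\boxed{\;q\,Z(M,F)\,j=\frac{|A(F)|}{|A(f_0)|}\,\mathrm{HTV}(M,[F]).\;}\tag{3}$$

Together with Lemma 3, this proves (a).

Apply (3) to the cylinder, where $A(f\circ\mathrm{pr})\cong A(f)$. With $x=[f]$, it gives $p^x=q\pi j$. Since $\pi$ commutes with $jq=e_f$, we obtain

$$j\,p^x=\pi\,j,\qquad p^x\,q=q\,\pi.$$

The first identity shows that $j$ identifies the family $p^x$ with the restriction of $\pi$ to the $A(f)$-invariants. So $p^x$ is transitive, and $j$ induces an isomorphism

$$\mathcal W(\Sigma,[f])\cong\mathcal H(\Sigma,f)^{A(f)}.$$

The second identity shows that $q$ maps $\mathcal H(\Sigma,f)$ into $\mathcal W(\Sigma,[f])$, compatibly with changes of triangulation. By (3), $\mathrm{HTV}(M,[F])$ therefore restricts to a well-defined map $\mathcal W(M,[F])$. Composing (3) with $j$ on the left gives (2).

Finally, sorting flat colourings by their class gives

$$E(t)=\bigoplus_xE(t,x),\qquad \mathrm{TV}(M)=\sum_y\mathrm{HTV}(M,y).$$

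For the cylinder, the second equation reads $p=\bigoplus_xp^x$. Passing to images gives the two formulas in (b), and then (1). This proves (b) and (c). ∎

## 4. The correction is necessary

This section is not used in the proof of Theorem 1. By (F3), the gluing law for the blocks is

$$\mathcal W(M',y')\,\mathcal W(M,y)=\sum_{z|_M=y,\ z|_{M'}=y'}\mathcal W(M'\cup M,z).$$

The proof in [P1] treats this sum as a single term. We show first that Petit's assignment is not a functor, and then that no other HQFT can take its place.

**Proposition 4.** *If $G\ne1$, the assignment $(\Sigma,f)\mapsto\mathcal W(\Sigma,[f])$, $(M,F)\mapsto\mathcal W(M,[F])$ is not a functor.*

*Proof.* Cut $S^2\times S^1$ into two copies $N,N'$ of $S^2\times I$. Each has only one homotopy class of maps to $BG$, so $\mathcal W$ agrees with $\mathcal V$ on them. Functoriality would give

$$\mathrm{HTV}(S^2\times S^1,z)=\mathcal V(N')\,\mathcal V(N)=\mathrm{TV}(S^2\times S^1)$$

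for every $z$. The right side is $1$, a standard value of the Turaev–Viro invariant. The classes $z$ correspond to the conjugacy classes of $G$. Summing over $z$ shows that $G$ has exactly one conjugacy class, so $G=1$. ∎

Write $\mathbb T^n$ for the $n$-torus.

**Proposition 5.** *For every HQFT $\mathcal H'$ with target $B(\mathbb Z/2)$, the integer*

$$\sum_{x\in[\mathbb T^2,\,B(\mathbb Z/2)]}\dim\mathcal H'(\mathbb T^2,x)$$

*is even.*

*Proof.* The group $SL_3(\mathbb Z)$ acts on $\mathbb T^3$ by orientation-preserving homeomorphisms. It is transitive on the seven nonzero elements of $[\mathbb T^3,B(\mathbb Z/2)]=(\mathbb Z/2)^3$. So $\mathcal H'(\mathbb T^3,\cdot)$ takes a value $n_0$ at zero and a single value $n_1$ at all other classes.

A symmetric monoidal functor preserves traces. Thus the value of $\mathcal H'$ on a closed-up cylinder is the trace of the operator of that cylinder.

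Closing up identity cylinders gives

$$\dim\mathcal H'(\mathbb T^2,(a,b))=\mathcal H'(\mathbb T^3,(a,b,0)).$$

So $n_0$ and $n_1$ are integers, and the sum in question is $n_0+3n_1$.

The nontrivial loop in $B(\mathbb Z/2)$ gives a self-homotopy of the constant map on $\mathbb T^2$. Its operator is an involution of an $n_0$-dimensional space, with trace $\mathcal H'(\mathbb T^3,(0,0,1))=n_1$. The eigenvalues of an involution are $\pm1$, so $n_0\equiv n_1\pmod 2$. Hence $n_0+3n_1$ is even. ∎

**Corollary 6.** *Let $\mathcal C$ be the quantum $\mathfrak{sl}_2$ category at $r=4$. No HQFT $\mathcal H'$ with target $B\Gamma$ satisfies $\mathcal V(\mathbb T^2)\cong\bigoplus_x\mathcal H'(\mathbb T^2,x)$.*

*Proof.* The simple objects are $0,1,2$, with unit $0$ and $1\otimes1=0\oplus2$. In any grading, therefore, $\deg 2=(\deg1)^2$ is trivial. Parity is a grading, so $\Gamma=\mathbb Z/2$.

The category is modular with three simple objects. The Turaev–Walker theorem [T1, R] says that $\mathrm{TV}(M)=\mathrm{RT}(M)\,\mathrm{RT}(\overline M)$, where the Reshetikhin–Turaev invariant $\mathrm{RT}$ of $\mathbb T^3$ is the number of simple objects. Hence

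$$\dim\mathcal V(\mathbb T^2)=\mathrm{TV}(\mathbb T^3)=9,$$

as also computed in [P1, §5.2]. This is odd, so Proposition 5 applies. ∎

**A numerical check.** For this category, [P1, §5.2] gives $\mathrm{HTV}(\mathbb T^3,\cdot)=(2,1,1,1,1,1,1,1)$. By Theorem 1(c), our HQFT has $n_0=4$ and $n_1=2$. Its four torus spaces thus have dimensions $4,2,2,2$. Averaging traces over $A(f)=\mathbb Z/2$ shows that their invariant subspaces have dimensions $3,2,2,2$. These sum to $9$, and they are exactly the ranks of the idempotents computed in [P1, §6].
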